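\documentclass[11pt, letterpaper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand*{\R}{{\mathbb R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Om}{\Omega}
\newcommand*{\calE}{\mathcal{E}}
\newcommand*{\calA}{\mathcal{A}}
\newcommand*{\calM}{\mathcal{M}}
\newcommand*{\pip}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{The extension problem for the fractional $p$-Laplacian, and Dirichlet-to-Neumann maps in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
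\maketitle

\begin{abstract}
Caffarelli and Silvestre realized the fractional Laplacian as the Dirichlet-to-Neumann map of a local elliptic equation. We prove that for $p\ne2$ the fractional $p$-Laplacian has no such realization, either on $\R^n$ or on any compact doubling metric measure space without isolated points. The local equation may be any odd, uniformly monotone scalar equation in divergence form with measurable coefficients, posed in a doubling space with a Poincar\'e inequality under standard hypotheses on the boundary. More generally, a nonlocal operator built from pairwise interactions can be such a map only if it is linear. In the opposite direction, on every compact doubling space the fractional $p$-Laplacian is a limit, in operator norm, of Dirichlet-to-Neumann maps of hyperbolic fillings. We also give an obstruction to exact extension when $p=2$.
\end{abstract}

\tableofcontents

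\section{Introduction}

This paper asks whether the extension theorem of Caffarelli and Silvestre~\cite{CS} has a counterpart for the fractional $p$-Laplacian
\begin{equation}\label{eq:frac}
(-\Delta_p)^\theta u(x)=\mathrm{p.v.}\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+\theta p}}\,dy,
\qquad 1<p<\infty,\ \ 0<\theta<1.
\end{equation}
On a compact doubling metric measure space $(Z,d,\nu)$, the role of~\eqref{eq:frac} is played by the forms
\[
\calE_K(u,\pip)=\int_Z\int_Z|u(x)-u(y)|^{p-2}(u(x)-u(y))(\pip(x)-\pip(y))\,K(x,y)\,d\nu(y)\,d\nu(x),
\]
where $K$ is measurable and
\begin{equation}\label{eq:K}
K(x,y)\approx\frac{1}{d(x,y)^{\theta p}\,\nu(B(x,d(x,y)))}.
\end{equation}
We write $\calE_p$ for the form obtained when~\eqref{eq:K} is an equality.

Capogna, Kline, Korte, Shanmugalingam and Snipes~\cite{CKKSS} view $Z$ as the boundary of a domain $\Om$. They define a nonlocal operator on $Z$ through the form
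\[
\calE_T(u,\pip)=\int_\Om|\nabla\widehat u|^{p-2}\nabla\widehat u\cdot\nabla\widehat\pip\,d\mu,
\]
where the hat denotes $p$-harmonic extension, and they prove that $\calE_T(u,u)\approx\calE_p(u,u)$, see~\cite[Theorem~1.10]{CKKSS}. Comparable energies need not have the same Euler--Lagrange equation. There is, however, a great deal of freedom in the choice of $\Om$ and of the equation, and one would like to use it to make the two operators equal.

Our answer has two parts. First, for $p\ne2$ no choice gives equality, and the same is true for every nonlinear operator built from pairwise interactions. Second, there are choices for which the error is as small as we please. We now describe the class of extension problems that we allow.

\medskip
\noindent{\bf Structure hypotheses:} Let $1<q<\infty$. Let $\Om$ be a dense connected open subset of a complete metric measure space $(X,d,\mu)$, whose boundary $Z=X\setminus\Om$ is nonempty and has $\mu(Z)=0$. We assume the following, for some $r_0>0$.
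\begin{enumerate}
\item[(H0)] There is $C_J\ge1$ such that each $z\in Z$ is the initial point of a $1$-Lipschitz curve $\gamma_z:[0,r_0]\to X$ with $\dist(\gamma_z(t),Z)\ge t/C_J$.
\item[(H1)] The measure $\mu$ is doubling, $X$ supports a $q$-Poincar\'e inequality, and $N^{1,q}(\Om)=N^{1,q}(X)$. We fix a Cheeger gradient $\nabla$ on $X$.
\item[(H2)] There are a Radon measure $\nu$ on $Z$ and $0<\Theta<q$ such that $\nu(B(z,r))\approx r^{-\Theta}\mu(B(z,r))$ for $z\in Z$ and $0<r\le r_0$.
\item[(H3)] The vector field $\calA(x,\xi)$ is measurable in $x$, and continuous and odd in $\xi$. For some $L\ge1$ and $m\ge q$,
\[
|\calA(x,\xi)|\le L|\xi|^{q-1},\qquad
(\calA(x,\xi)-\calA(x,\xi'))\cdot(\xi-\xi')\ge L^{-1}(|\xi|+|\xi'|)^{q-m}|\xi-\xi'|^m.
\]
\end{enumerate}
Let $\Lip_c$ denote the class of compactly supported Lipschitz functions. For $u\in\Lip_c(Z)$, let $U_u$ be the finite energy solution of $\mathrm{div}\,\calA(x,\nabla U)=0$ in $\Om$ with trace $u$, see Subsection~\ref{sub:dirichlet}. The \emph{Dirichlet-to-Neumann map} $\Lambda$ is given by
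\[
\langle\Lambda u,\pip\rangle=\int_\Om\calA(x,\nabla U_u)\cdot\nabla\Phi\,d\mu,
\]
where $\Phi\in\Lip_c(X)$ is any extension of $\pip\in\Lip_c(Z)$.

\begin{remark}
John domains and uniform domains satisfy~(H0), by the Arzel\`a--Ascoli theorem. The identity in~(H1), which is also used in~\cite{CKKSS}, holds whenever $\Om$ itself supports the Poincar\'e inequality~\cite[Section~7]{AS}. In particular it holds when $\Om$ is uniform~\cite{BjS}. Thus the setting of~\cite{CKKSS} is included: there $q=p$, $\calA(x,\xi)=|\xi|^{p-2}\xi$, $m=\max\{p,2\}$, and $\langle\Lambda u,\pip\rangle=\calE_T(u,\pip)$. Also included are $\R^n\times(0,\infty)$ and $\R^n\times(\R^\ell\setminus\{0\})$, $\ell\ge2$, with the weights $|y|^{\Theta-1}$ and $|y|^{\Theta-\ell}$ respectively. The equation need not be variational, homogeneous, isotropic or translation invariant.
\end{remark}

Our main tool is the following property of Dirichlet-to-Neumann maps. There are boundary data of a prescribed size which cannot be detected from a distance, whatever the remaining data are.

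\begin{thm}\label{thm:screen}
Assume {\rm(H0)--(H3)}. Let $A\subset Z$ be bounded and relatively open, let $\omega$ be a finite Borel measure on $A$ without atoms, and let $a>0$. Then there are $f_k\in\Lip_c(Z)$, supported in $A$, with the following properties.
\begin{enumerate}
\item[{\rm(a)}] $|f_k|\le a$, $\omega(\{|f_k|\ne a\})\to0$, and $f_k\to0$ weakly$^*$ in $L^\infty(\omega)$.
\item[{\rm(b)}] For all $g,\pip\in\Lip_c(Z)$ whose supports do not meet $\overline A$,
\[
\lim_{k\to\infty}\langle\Lambda(g+f_k),\pip\rangle=\langle\Lambda g,\pip\rangle.
\]
\end{enumerate}
\end{thm}

This is proved in Section~\ref{sec:screen}. The operator~\eqref{eq:frac} behaves differently: far from $A$, it still depends on the distribution of the values of $f_k$. The same is true of a much larger class of operators.

\begin{defn}\label{def:pair}
Let $J$ be a Radon measure on $Z_*=\{(x,y)\in Z\times Z: x\ne y\}$ which vanishes on each set $\{(x,y):x\ne y\}$ with $y$ fixed. Let $\phi:Z_*\times\R\to\R$ be Borel measurable, bounded on compact sets, and continuous in the last variable. We say that $\Lambda$ is \emph{pairwise}, with law $(\phi,J)$, if
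\begin{equation}\label{eq:pair}
\langle\Lambda(g+f)-\Lambda g,\pip\rangle=\int_{Z_*}\big[\phi(x,y,g(x)-f(y))-\phi(x,y,g(x))\big]\,\pip(x)\,dJ(x,y)
\end{equation}
whenever $f,g,\pip\in\Lip_c(Z)$ and $\supp f$ does not meet $\supp g\cup\supp\pip$.
\end{defn}

Identity~\eqref{eq:pair} is satisfied by operators of the form $\mathrm{p.v.}\int\phi(x,y,u(x)-u(y))\,d\nu(y)$, even after a local operator is added to them. Only interactions at positive distance enter.

\begin{thm}\label{thm:main}
Assume {\rm(H0)--(H3)}. If $\Lambda$ is pairwise with law $(\phi,J)$, then $t\mapsto\phi(x,y,t)$ is affine for $J$-almost every $(x,y)$.
\end{thm}

\begin{cor}\label{cor:main}
Let $1<p<\infty$ with $p\ne2$, and let $0<\theta<1$.
\begin{enumerate}
\item[{\rm(i)}] The operator~\eqref{eq:frac} on $\R^n$ is not the Dirichlet-to-Neumann map of any problem satisfying {\rm(H0)--(H3)}, for any $q$. Neither is any form $\calE_K$ on a compact doubling metric measure space without isolated points.
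\item[{\rm(ii)}] If $Z$ has more than one point, then the operator defined by $\calE_T$ is not pairwise, whatever the domain and the differential structure. Thus there is no Douglas-type formula for the energy of $p$-harmonic extensions.
\end{enumerate}
\end{cor}

These two results are proved in Subsection~\ref{sub:nonlinear}. Here and below, a space is identified with a boundary by means of a biLipschitz map.

The next theorem shows that the failure of equality is as slight as it could be. It replaces the comparison constant in~\cite[Theorem~1.10]{CKKSS} by $1+\eps$, and it compares the operators as well as their energies.

\begin{thm}\label{thm:approx}
Let $(Z,d,\nu)$ be a compact doubling metric measure space, let $1<p<\infty$ and $0<\theta<1$, and let $K$ be a measurable kernel satisfying~\eqref{eq:K}. For each $\eps>0$ there are a hyperbolic filling $\Om$ of $Z$, satisfying {\rm(H0)--(H2)} with $q=p$ and $\Theta=p(1-\theta)$, and a Cheeger differential structure on $\Om$, such that
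\[
|\calE_T(u,\pip)-\calE_K(u,\pip)|\le\eps\,\calE_K(u,u)^{1-1/p}\,\calE_K(\pip,\pip)^{1/p}
\]
for all $u,\pip$ in the Besov space $B^\theta_{p,p}(Z)$.
\end{thm}

The proof is in Section~\ref{sec:approx}. Finally, linearity alone does not guarantee an exact extension. Write $\Lip_E$ for the Lipschitz functions on $Z$ supported in $E$, and $\|\pip\|_{\Lip}$ for the sum of $\sup|\pip|$ and the Lipschitz constant of $\pip$.

\begin{thm}\label{thm:linear}
Assume {\rm(H0)--(H3)} with $q=2$ and $\calA$ linear in $\xi$. Let $E,E'\subset Z$ be disjoint compact sets. There are $C,c,\kappa>0$ such that for each $k\ge1$ there is a subspace $L_k\subset\Lip_E$ of codimension at most $k$ with
\[
|\langle\Lambda f,\pip\rangle|\le C\exp(-ck^\kappa)\,\|f\|_\infty\|\pip\|_{\Lip}
\qquad\text{for all }f\in L_k,\ \pip\in\Lip_{E'}.
\]
Consequently, the form $\calE_2$ on the circle, with the arclength metric and measure, is not the Dirichlet-to-Neumann map of such a problem for any $0<\theta<1$.
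\end{thm}

This is proved in Subsection~\ref{sub:linear}. It follows that on the circle $\calE_T\ne\calE_p$ for every $p$, every $\theta$, and every choice of domain and differential structure.

\begin{remark}
Some hypothesis on $X$ is needed in Theorem~\ref{thm:main}. Join each pair $x\ne y$ by its own segment of length $d(x,y)$, and equip the union with the measure $K(x,y)d(x,y)^{p-1}\,ds\,d\nu(x)\,d\nu(y)$. The least $p$-energy along the segments of an extension of $u$ is then exactly $\calE_K(u,u)$, but this space is not locally compact. We do not treat systems, equations in non-divergence form, or equations that are not odd. Nor do we determine exactly which linear kernels have an extension.
\end{remark}

For linear operators, extension theorems are known well beyond~\cite{CS}; see~\cite{ST,KwM,EbGKSS,Sun}. In that case the trace form is pairwise, by the Doob--Na\"\i m formula~\cite{KM}. Nonlinear Dirichlet-to-Neumann maps have been studied as operators in their own right in~\cite{SV,Hau,CKKSS,CGKS}, and min--max representations of nonlinear nonlocal operators are given in~\cite{GS}. Relations between local and nonlocal $p$-energies on metric spaces, at the level of functional inequalities, are studied in~\cite{Y}. The closest positive result for~\eqref{eq:frac} is due to del Teso, G\'omez-Castro and V\'azquez~\cite{dTGV}. They apply the linear extension to $y\mapsto|u(x)-u(y)|^{p-2}(u(x)-u(y))$, so a different boundary value problem is solved for each $x$. It is often remarked that no extension of the usual kind is available for~\eqref{eq:frac}, but we know of no earlier proof that none exists.

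Several ideas below come from other work. Wolff~\cite{W} used the effective boundary values of oscillating data to construct $p$-harmonic functions without radial limits. Our choice of the functions $f_k$ follows Pinkus's proof~\cite{P} of the Hobby--Rice theorem~\cite{HR}. Theorem~\ref{thm:approx} is related to the result of Camar-Eddine and Seppecher~\cite{CES} that nonlocal quadratic forms are Mosco limits of diffusion energies. The iteration used for Theorem~\ref{thm:linear} is that of Bebendorf and Hackbusch~\cite{BH}, see also~\cite{BL}.

\section{Background}

In Sections 2--4 we assume (H0)--(H3) and put $\theta=1-\Theta/q\in(0,1)$, except where $\theta$ is the order of a given nonlocal operator. For $E\subset X$ we write $E^t=\{x\in X:\dist(x,E)<t\}$. The mean of $w$ over a ball $B$ with respect to $\mu$ is denoted $w_B$.

\subsection{Newton-Sobolev functions and differential structures}

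We use the following standard facts, for which see~\cite{Che,HKST}. The space $X$ is proper. The gradient $\nabla$ is linear, local and closed in $L^q_{\rm loc}$, and it obeys the Leibniz and chain rules. Its norm, taken with respect to a measurable inner product, is comparable to the minimal $q$-weak upper gradient. There is $\lambda\ge2$ such that
\begin{equation}\label{eq:PI}
\fint_{B}|w-w_B|^q\,d\mu\le Cr^q\fint_{\lambda B}|\nabla w|^q\,d\mu
\end{equation}
for all balls $B$ of radius $r$. If $O$ is open, each bounded sequence in $N^{1,q}_{\rm loc}(O)$ has a subsequence that converges in $L^q_{\rm loc}(O)$; we refer to this as Rellich's theorem.

Multiplying by cutoff functions and using~(H1), we see that a bounded function $V\in N^{1,q}_{\rm loc}(\Om)$ with $|\nabla V|\in L^q(\Om)$ belongs to $N^{1,q}_{\rm loc}(X)$.

\subsection{Traces}

We recall the usual construction of traces (compare~\cite{M}), since we need a variant of it. For $h\ge0$, $z\in Z$ and $0<r\le r_0$, set
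\[
M_rh(z)=r\left(\frac{1}{\mu(B(z,r))}\int_{B(z,\lambda r)}h^q\,d\mu\right)^{1/q}.
\]
Fubini's theorem, the doubling property and~(H2) give, for Borel sets $E\subset Z$,
\begin{equation}\label{eq:Mr}
\|M_rh\|_{L^q(E,\nu)}\le Cr^\theta\|h\|_{L^q(E^{\lambda r},\mu)}.
\end{equation}
Let $w\in N^{1,q}_{\rm loc}(X)$. By~\eqref{eq:Mr}, the sum $\sum_{j\ge0}M_{2^{-j}r}|\nabla w|(z)$ is finite for $\nu$-a.e.~$z$. At such points, \eqref{eq:PI} and telescoping yield a number $Tw(z)$ with
\begin{equation}\label{eq:trace}
\left(\fint_{B(z,r)}|w-Tw(z)|^q\,d\mu\right)^{1/q}\le C\sum_{j\ge0}M_{2^{-j}r}|\nabla w|(z),
\end{equation}
and the right-hand side tends to zero with $r$. The trace operator $T$ is continuous from $N^{1,q}_{\rm loc}(X)$ to $L^q_{\rm loc}(Z,\nu)$. Let
\[
D_0=\{w\in N^{1,q}_{\rm loc}(X):\ |\nabla w|\in L^q(X),\ Tw=0\}.
\]
For $w\in D_0$, integrate the $q$-th power of~\eqref{eq:trace}, at radius $2r$, over $Z$. This gives
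\begin{equation}\label{eq:hardy}
\int_{Z^r}|w|^q\,d\mu\le Cr^q\int_{Z^{2\lambda r}}|\nabla w|^q\,d\mu,\qquad 0<r\le r_0/2.
\end{equation}
By~\eqref{eq:hardy} and~\eqref{eq:PI}, $D_0$ is a reflexive Banach space with norm $\|\nabla w\|_{L^q(X)}$, and it embeds continuously in $L^q_{\rm loc}(X)$. Moreover, \emph{the functions that vanish near $Z$ are dense in $D_0$}. Indeed, if $\eta_r=\min\{1,(\dist(\cdot,Z)/r-1)_+\}$, then~\eqref{eq:hardy} shows that $\eta_rw\to w$ in $D_0$ as $r\to0$.

The variant we need bounds the trace using the gradient on interior layers only, one scale at a time.

\begin{lem}\label{lem:layers}
Let $E\subset Z$ be a bounded Borel set, and let $S_r=\{x\in E^{2r}:\dist(x,Z)\ge r/(4C_J)\}$. For $v\in N^{1,q}_{\rm loc}(X)$, $0<r\le r_0$ and $r_j'=2^{-j}r$,
\[
\int_E|Tv|\,d\nu\le C\sum_{j\ge0}(r_j')^{\theta}\,\|\nabla v\|_{L^q(S_{r_j'})}+Cr^{-\Theta}\int_{S_r}|v|\,d\mu,
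\]
where $C$ is independent of $v$ and $r$.
\end{lem}

\begin{proof}
Fix $z\in E$, and let $B_t=B(\gamma_z(t),ct)$ with $c=1/(8\lambda C_J)$. For $r/2\le t\le r$, the ball $2\lambda B_t$ lies in $S_r\cap B(z,2r)$, and $\mu(B_t)\approx\mu(B(z,r))$. If $r/2\le t<t'\le r$ and $t'-t\le cr/4$, then $B_t\subset2B_{t'}$. A bounded number of applications of~\eqref{eq:PI} therefore gives
\[
|v_{B_r}-v_{B_{r/2}}|\le C\,M_r(|\nabla v|\,1_{S_r})(z).
\]
By~\eqref{eq:trace}, $v_{B_t}\to Tv(z)$ as $t\to0$ for $\nu$-a.e.~$z$. Hence
\[
|Tv(z)|\le C\sum_{j\ge0}M_{r_j'}(|\nabla v|\,1_{S_{r_j'}})(z)+\frac{C}{\mu(B(z,r))}\int_{S_r\cap B(z,2r)}|v|\,d\mu.
\]
Now integrate over $E$. Use H\"older's inequality and~\eqref{eq:Mr} for the sum, and Fubini's theorem and~(H2) for the last term.
\end{proof}

\subsection{The Dirichlet problem}\label{sub:dirichlet}

From now on we omit the variable $x$ in $\calA$. For measurable $S\subset X$, set
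\[
\calM_S(U,W)=\int_S(\calA(\nabla U)-\calA(\nabla W))\cdot\nabla(U-W)\,d\mu.
\]
The integrand is non-negative. By~(H3) and H\"older's inequality,
\begin{equation}\label{eq:mono}
\|\nabla(U-W)\|_{L^q(S)}\le C\,\calM_S(U,W)^{1/m}\big(\|\nabla U\|_{L^q(S)}+\|\nabla W\|_{L^q(S)}\big)^{1-q/m}.
\end{equation}

Let $u\in\Lip_c(Z)$ have the extension $F\in\Lip_c(X)$. By the Browder--Minty theorem and~\eqref{eq:mono}, there is exactly one $U_u\in F+D_0$ such that
\begin{equation}\label{eq:weak}
\int_X\calA(\nabla U_u)\cdot\nabla w\,d\mu=0\qquad\text{for all }w\in D_0.
\end{equation}
Two extensions of $u$ differ by an element of $D_0$, so $U_u$ and $\Lambda$ are well defined.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[{\rm(a)}] We have $U_{-u}=-U_u$ and $|U_u|\le\|u\|_\infty$.
\item[{\rm(b)}] The map $u\mapsto U_u$ is continuous from each finite-dimensional subspace of $\Lip_c(Z)$ into $L^q_{\rm loc}(X)$.
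\item[{\rm(c)}] Let $\zeta:X\to[0,1]$ be Lipschitz and constant outside a bounded set. If $G\in\Lip_c(X)$ agrees with $u$ on $Z\cap\{\zeta>0\}$, then
\[
\int_X\zeta^q|\nabla U_u|^q\,d\mu\le C\int_X\big(|\nabla\zeta|^q|U_u-G|^q+\zeta^q|\nabla G|^q\big)\,d\mu.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Oddness follows from uniqueness. For the bound in~(a), test~\eqref{eq:weak} with $(U_u-\|u\|_\infty)_+$. For~(c), test with $\zeta^q(U_u-G)$ and use Young's inequality.

For~(b), let $u_i\to u$, and choose extensions $F_i$, $F$ depending linearly on the data. Testing with $U_{u_i}-F_i$ shows that $\|\nabla U_{u_i}\|_{L^q}$ is bounded. Hence
\[
\calM_X(U_{u_i},U_u)=\int_X(\calA(\nabla U_{u_i})-\calA(\nabla U_u))\cdot\nabla(F_i-F)\,d\mu\to0.
\]
By~\eqref{eq:mono}, $U_{u_i}-F_i\to U_u-F$ in $D_0$.
\end{proof}

\subsection{Hyperbolic fillings}\label{sub:fill}

Let $(Z,d,\nu)$ be a compact doubling metric measure space with $\diam Z<1$. Fix $\alpha,\tau>1$, and choose nested maximal $\alpha^{-n}$-separated sets $Z_n$, $n\ge0$. The hyperbolic filling of~\cite{BBS} is the graph whose vertices are the pairs $(x,n)$ with $x\in Z_n$. Vertices $(x,n)$ and $(y,n+1)$ are joined if $B(x,\alpha^{-n})$ meets $B(y,\alpha^{-n-1})$. Distinct vertices $(x,n)$ and $(y,n)$ are joined if $B(x,\tau\alpha^{-n})$ meets $B(y,\tau\alpha^{-n})$.

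We use the following results of~\cite{BBS}, also summarized in~\cite[Section~2.7]{CKKSS}. Given $1<p<\infty$ and $0<\theta<1$, the graph carries a metric and a measure $\mu$ which make it a bounded uniform domain $\Om$, with boundary biLipschitz equivalent to $Z$. Both $\Om$ and its completion are doubling and support a $1$-Poincar\'e inequality. Condition~(H2) holds with $\Theta=p(1-\theta)$, and the trace space of $N^{1,p}(\Om)$ is $B^\theta_{p,p}(Z)$. The vertex degrees are bounded. An edge $e$ at $(x,n)$ has length $\ell_e\approx\alpha^{-n}$, and on it
\begin{equation}\label{eq:density}
d\mu\approx\alpha^{n(1-\Theta)}\,\nu(B(x,\alpha^{-n}))\,ds.
\end{equation}
The constants in these statements depend on $\alpha$ and $\tau$.

\section{Boundary data that cannot be detected from a distance}\label{sec:screen}

This section contains the proof of Theorem~\ref{thm:screen}. We first find data whose own solutions tend to zero. The equation is nonlinear, so it is not enough that the data tend weakly to zero; we use the Borsuk--Ulam theorem instead.

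\begin{lem}\label{lem:BU}
There are $f_k\in\Lip_c(Z)$, supported in $A$ and satisfying Theorem~\ref{thm:screen}{\rm(a)}, such that $U_k:=U_{f_k}$ tends to $0$ in $L^q_{\rm loc}(X)$, and $\nabla U_k\to0$ in $L^q(X\setminus O)$ for each open set $O\supset\overline A$.
\end{lem}

\begin{proof}
Fix a sequence $\psi_j\in C_c(X)$ that is dense in $L^1(\mu)$, and a sequence $\sigma_j$ that is dense in $L^1(\omega)$. Let $k\ge1$. Since $\omega$ has no atoms, there are disjoint compact sets $E_1,\dots,E_n\subset A$ with
\[
\omega(E_i)\le k^{-2},\qquad\omega\Big(A\setminus\bigcup_iE_i\Big)\le k^{-1}.
\]
Choose $\chi_i\in\Lip_c(Z)$, with pairwise disjoint supports in $A$, such that $0\le\chi_i\le1$ and $\chi_i=1$ on $E_i$.

Let $s=(s_0,\dots,s_{2k})$ belong to the unit sphere $\mathbb S^{2k}$. Divide $[0,n]$ into consecutive intervals of lengths $ns_0^2,\dots,ns_{2k}^2$, and let $h_s$ equal the sign of $s_j$ on the $j$-th interval. Put
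\[
c_i(s)=\int_{i-1}^ih_s(t)\,dt,\qquad f^s=a\sum_{i=1}^nc_i(s)\chi_i.
\]
The functions $c_i$ are continuous and odd, with $|c_i|\le1$. For each $s$, all but at most $2k$ of the numbers $c_i(s)$ equal $\pm1$. Thus $|f^s|\le a$ and $\omega(\{|f^s|\ne a\})\le3/k$. By Lemma~\ref{lem:basic}, the map
\[
\mathbb S^{2k}\ni s\mapsto\left(\int_XU_{f^s}\psi_j\,d\mu,\ \int_Af^s\sigma_j\,d\omega\right)_{j=1}^k\in\R^{2k}
\]
is continuous and odd. By the Borsuk--Ulam theorem it vanishes at some $s$, and we let $f_k$ be the corresponding function $f^s$.

Since $|f_k|\le a$ and $|U_k|\le a$, we obtain~(a), and also that $U_k\to0$ weakly$^*$ in $L^\infty(\mu)$. Lemma~\ref{lem:basic}(c), with $\zeta\in\Lip_c(\Om)$ and $G=0$, shows that $(U_k)$ is bounded in $N^{1,q}_{\rm loc}(\Om)$. By Rellich's theorem, $U_k\to0$ in $L^q_{\rm loc}(\Om)$. As $|U_k|\le a$ and $\mu(Z)=0$, the convergence holds in $L^q_{\rm loc}(X)$. Finally, apply Lemma~\ref{lem:basic}(c) with $G=0$ and with $\zeta$ equal to $0$ near $\overline A$ and to $1$ outside a bounded neighborhood of $\overline A$ contained in $O$.
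\end{proof}

It remains to show that these data stay undetectable when $g$ is added. We have no uniform bound on the energy of $U_k$ near $A$, so we must rule out that this boundary layer changes the boundary values of the limit.

\begin{proof}[Proof of Theorem~\ref{thm:screen}]
Let $f_k$ and $U_k$ be as in Lemma~\ref{lem:BU}. Extend $g$ and $\pip$ to $G,\Phi\in\Lip_c(X)$ with supports that do not meet $\overline A$. Put $W_k=U_{g+f_k}$, so that $|W_k|\le a+\|g\|_\infty$. Throughout, $O$ denotes an arbitrary open neighborhood of $\overline A$, and constants do not depend on $k$. It suffices to show that each subsequence has a further subsequence along which $\nabla W_k\to\nabla U_g$ in $L^q(X\setminus O)$ for every $O$. Indeed, we may then take $O$ disjoint from $\supp\Phi$, and~(b) follows from the continuity and growth of $\calA$.

\smallskip
\noindent{\bf Step 1: convergence away from $A$.}
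By Lemma~\ref{lem:basic}(c), $\nabla W_k$ is bounded in $L^q(X\setminus O)$. As in the previous proof, after passing to a subsequence we have $W_k\to V$ in $L^q_{\rm loc}(X)$ for some bounded function $V$.

Let $\zeta:X\to[0,1]$ be Lipschitz, equal to $0$ near $\overline A$ and to $1$ outside a bounded neighborhood of $\overline A$ contained in $O$. Then $\zeta(W_k-W_l)\in D_0$. Using it in the equations for $W_k$ and $W_l$ gives
\[
\calM_{X\setminus O}(W_k,W_l)\le C\|W_k-W_l\|_{L^q(\supp\nabla\zeta)}\to0.
\]
By~\eqref{eq:mono}, $V\in N^{1,q}_{\rm loc}(X\setminus\overline A)$ and $\nabla W_k\to\nabla V$ in $L^q(X\setminus O)$. In particular,
\begin{equation}\label{eq:Veq}
\int_X\calA(\nabla V)\cdot\nabla w\,d\mu=0\qquad\text{for all }w\in D_0\text{ that vanish near }Z.
\end{equation}

\smallskip
\noindent{\bf Step 2: the limit has finite energy.}
We have $W_k-U_k-G\in D_0$. Therefore
\begin{equation}\label{eq:Mbound}
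\calM_X(W_k,U_k)=\int_X(\calA(\nabla W_k)-\calA(\nabla U_k))\cdot\nabla G\,d\mu\le C,
\end{equation}
because $\nabla W_k$ and $\nabla U_k$ are bounded in $L^q(\supp G)$. On $X\setminus O$ we have $\nabla W_k\to\nabla V$ and $\nabla U_k\to0$ in $L^q$, so
\[
L^{-1}\int_{X\setminus O}|\nabla V|^q\,d\mu\le\lim_{k\to\infty}\calM_{X\setminus O}(W_k,U_k)\le C,
\]
with $C$ independent of $O$. Hence $|\nabla V|\in L^q(X)$, and so $V\in N^{1,q}_{\rm loc}(X)$.

\smallskip
\noindent{\bf Step 3: the trace of the limit is $g$.}
Let $E\subset Z$ be a bounded Borel set, and let $S_r$ be as in Lemma~\ref{lem:layers}. Covering $E$ by balls of radius $r$ with bounded overlap and using~(H2), we find that $\mu(E^{3r})\le Cr^\Theta$ for $r\le r_0$. Choose a $(C/r)$-Lipschitz function $\zeta$ that equals $1$ on $S_r$ and is supported in $\Om\cap E^{3r}$. Since $U_k$ and $W_k$ are uniformly bounded, Lemma~\ref{lem:basic}(c) gives
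\[
\|\nabla U_k\|_{L^q(S_r)}+\|\nabla W_k\|_{L^q(S_r)}\le Cr^{-1+\Theta/q}=Cr^{-\theta}.
\]
For the difference of these two functions, \eqref{eq:mono} and~\eqref{eq:Mbound} give the better estimate
\[
\|\nabla(W_k-U_k)\|_{L^q(S_r)}\le Cr^{-\theta(1-q/m)}.
\]
Put $v_k=W_k-U_k-V$. As $|\nabla V|\in L^q(X)$, it follows that
\[
r^\theta\|\nabla v_k\|_{L^q(S_r)}\le Cr^{\theta q/m},\qquad 0<r\le r_0.
\]
The trace of $v_k$ is $g-TV$, so Lemma~\ref{lem:layers} yields
\[
\int_E|g-TV|\,d\nu\le Cr^{\theta q/m}+Cr^{-\Theta}\int_{S_r}|v_k|\,d\mu.
\]
Now $v_k\to0$ in $L^1_{\rm loc}(X)$. Letting $k\to\infty$ and then $r\to0$, we conclude that $TV=g$.

\smallskip
By Steps 2 and 3, $V\in G+D_0$. Functions vanishing near $Z$ are dense in $D_0$, so~\eqref{eq:Veq} holds for all $w\in D_0$. By uniqueness $V=U_g$, which completes the proof.
\end{proof}

\section{Obstructions to an exact extension}

\subsection{Nonlinear operators}\label{sub:nonlinear}

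\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t\in\R$ and $a>0$, and define
\begin{align*}
\Delta(x,y)&=\tfrac12\phi(x,y,t+a)+\tfrac12\phi(x,y,t-a)-\phi(x,y,t),\\
b(x,y)&=\tfrac1{2a}\big[\phi(x,y,t-a)-\phi(x,y,t+a)\big].
\end{align*}
Then
\begin{equation}\label{eq:two-values}
\phi(x,y,t-s)-\phi(x,y,t)=\Delta(x,y)+b(x,y)\,s\qquad\text{for }s=\pm a.
\end{equation}
Let $A\subset Z$ be bounded and relatively open, and let $\pip\in\Lip_c(Z)$ have support disjoint from $\overline A$. Choose $g\in\Lip_c(Z)$, also with support disjoint from $\overline A$, such that $g=t$ on $\supp\pip$. The measure $\omega(E)=J(\supp\pip\times E)$, $E\subset A$, is finite and has no atoms. Let $f_k$ be given by Theorem~\ref{thm:screen}.

The function $\phi$ is bounded on $\supp\pip\times\overline A\times[t-a,t+a]$, and $\omega(\{|f_k|\ne a\})\to0$. So~\eqref{eq:pair} and~\eqref{eq:two-values} give
\[
\langle\Lambda(g+f_k)-\Lambda g,\pip\rangle=\int_{\supp\pip\times A}\big[\Delta(x,y)+b(x,y)f_k(y)\big]\pip(x)\,dJ(x,y)+o(1).
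\]
The left-hand side tends to zero by Theorem~\ref{thm:screen}(b). By the Radon--Nikodym theorem, the term containing $f_k$ equals $\int_Af_k\,\beta\,d\omega$ for a fixed $\beta\in L^\infty(\omega)$, so it also tends to zero. Hence
\[
\int_{\supp\pip\times A}\Delta(x,y)\,\pip(x)\,dJ(x,y)=0.
\]
As $\pip$ and $A$ are arbitrary, the measure $\Delta\,dJ$ vanishes on each product of two open sets with disjoint compact closures. These products form a base for the topology of $Z_*$ and are closed under intersections. Therefore $\Delta=0$ $J$-a.e.

It follows that for $J$-a.e.~$(x,y)$, the continuous function $\phi(x,y,\cdot)$ has the midpoint property for all rational $t$ and $a$. It is therefore affine.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A doubling measure has no atom at a point $x$ that is not isolated. Indeed, there are infinitely many disjoint balls of the form $B(y,d(x,y)/2)$ near $x$, and each has measure at least $c\,\nu(\{x\})$. So in~(i) we may take $J=\nu\times\nu$. The form $\calE_K$ satisfies~\eqref{eq:pair} with
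\[
\phi(x,y,t)=(K(x,y)+K(y,x))\,|t|^{p-2}t.
\]
This is never affine in $t$ when $p\ne2$, and so~(i) follows from Theorem~\ref{thm:main}. The case of $\R^n$ is the same.

For~(ii), suppose that $\Lambda$ is pairwise, and let $f$ and $\pip$ have disjoint supports. By Theorem~\ref{thm:main} and~\eqref{eq:pair} with $g=0$, the quantity $\langle\Lambda f,\pip\rangle$ is homogeneous of degree $1$ in $f$. It is also homogeneous of degree $p-1$, so it vanishes.

Now take $f\ge0$ with $f\not\equiv0$ and $\supp f\ne Z$. By what we have just shown, the non-negative function $U_f$ is $p$-harmonic in the open set $X\setminus\supp f$. This set is connected, since it lies between $\Om$ and $\overline\Om$. The continuous representative of $U_f$ vanishes at $\nu$-a.e.~point of $Z\setminus\supp f$. The strong maximum principle~\cite[Corollary~6.4]{KS} gives $U_f=0$ in $\Om$, contradicting $TU_f=f$.
\end{proof}

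\subsection{The case $p=2$}\label{sub:linear}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\rho=\dist(E,E')/4$, and write $N_t=(E')^t$. Let $n\ge1$ be an integer and $h=\rho/(2n)$. Let $0<\delta\le1/(\lambda+1)$, to be fixed below. Cover $N_{2\rho}$ by balls $B_i$ of radius $\delta h$ whose centers are $\delta h$-separated. By the doubling property there are at most $C(n/\delta)^Q$ of them, for some $Q$, and the balls $\lambda B_i$ have bounded overlap.

Since $f\mapsto U_f$ is linear, the conditions $\int_{B_i}U_f\,d\mu=0$ define a subspace of $\Lip_E$ of codimension at most $C(n/\delta)^Q$. For $f$ in this subspace and $\rho\le t\le2\rho-2h$, Lemma~\ref{lem:basic}(c) and~\eqref{eq:PI} give
\[
\int_{N_t}|\nabla U_f|^2\,d\mu\le\frac C{h^2}\int_{N_{t+h}}U_f^2\,d\mu\le C\delta^2\int_{N_{t+2h}}|\nabla U_f|^2\,d\mu.
\]
Fix $\delta$ so that $C\delta^2\le1/4$. Iterating $n$ times, and then using Lemma~\ref{lem:basic}(a) and~(c), we obtain
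\[
\int_{N_\rho}|\nabla U_f|^2\,d\mu\le4^{-n}\int_{N_{2\rho}}|\nabla U_f|^2\,d\mu\le C4^{-n}\|f\|_\infty^2.
\]
Each $\pip\in\Lip_{E'}$ has an extension supported in $N_\rho$ with Lipschitz constant at most $C\|\pip\|_{\Lip}$. Hence $|\langle\Lambda f,\pip\rangle|\le C2^{-n}\|f\|_\infty\|\pip\|_{\Lip}$. This proves the first claim for large $k$, with $\kappa=1/Q$. The same argument with no conditions on $f$ covers the remaining $k$.

Now let $Z=\R/2\pi\mathbb Z$, so that the kernel of $\calE_2$ is $\frac12d(x,y)^{-1-2\theta}$. Let $E=[0,\ell]$ and $E'=E+\pi$, with $0<\ell<1$. Given a smooth function $F$ supported in $E$, put $f=F'$ and $\pip(\pi+y)=F'(y)$. With $\Psi(t)=(\pi-|t|)^{-1-2\theta}$ we have
\[
\calE_2(f,\pip)=-\iint\Psi(x-y)F'(x)F'(y)\,dx\,dy.
\]
On $[-1,1]$, the distribution $\Psi''$ equals $c_0\delta_0+\Psi_1$, where $c_0>0$ and $\Psi_1$ is bounded. Integrating by parts, and taking $\ell$ small, we find that
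\[
\calE_2(f,\pip)\ge\big(c_0-\ell\|\Psi_1\|_\infty\big)\int F^2\,dx\ge\frac{c_0}2\int F^2\,dx.
\]
Suppose that $\calE_2$ is a Dirichlet-to-Neumann map as in the theorem. Take $k+1$ disjointly supported translates of a fixed bump function, rescaled to width $\ell/(k+1)$. Some combination $F$ of these, with largest coefficient of modulus $1$, has $F'\in L_k$. Then $\calE_2(f,\pip)\ge c/k$, while $\|f\|_\infty\|\pip\|_{\Lip}\le Ck^3$. This contradicts the first claim for large $k$.
\end{proof}

\section{Approximating the fractional $p$-Laplacian on compact doubling metric measure spaces}\label{sec:approx}

Here we prove Theorem~\ref{thm:approx}. The horizontal edges of the filling will reproduce the kernel $K$. The vertical edges will be strong enough to keep the value at each vertex close to a mean of the boundary data, yet weak enough to carry little energy.

Rescale so that $\diam Z<1$, and write $\calE_K(u)=\calE_K(u,u)$ and $\calE_T(u)=\calE_T(u,u)$. We use the filling of Subsection~\ref{sub:fill} with a large $\alpha\ge16$ and with $\tau=2\alpha^2$, and we put $\rho_n=\alpha^{-n}$. In this section $C$ depends only on $p$, $\theta$, the doubling constant of $\nu$, and the constant in~\eqref{eq:K}. Constants $C_\alpha$ may depend on $\alpha$ as well.

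\subsection{Three discrete energies}

By~\cite[Section~2]{HK}, there are nested Borel partitions $\mathcal D_n$ of $Z$ into cubes $I$, indexed by their centers $x_I\in Z_n$, such that
\[
B(x_I,\rho_n/3)\subset I\subset B(x_I,2\rho_n).
\]
Moreover, the center of each child of $I\in\mathcal D_n$ is at distance less than $\rho_n$ from $x_I$. We identify $I\in\mathcal D_n$ with the vertex $(x_I,n)$. Each cube is then joined by an edge to its children. For a function $U$ on the vertices, put $U_n=\sum_{I\in\mathcal D_n}U(I)1_I$.

For $x\ne y$, let $n=n(x,y)\ge1$ be the first level at which the cubes $I\ni x$ and $I'\ni y$ satisfy $d(x_I,x_{I'})\ge\rho_{n-1}$. The products $I\times I'$ obtained in this way partition $Z_*$; let $\mathcal W$ be the set of these pairs $(I,I')$. By the minimality of $n$,
\[
d(x_I,x_{I'})<\rho_{n-2}+2\rho_{n-1}\le\tau\rho_n,
\]
so $I$ and $I'$ are joined by an edge. We also have $d(x,y)\ge\rho_{n-1}-4\rho_n\ge\alpha\rho_n/2$. Summing~\eqref{eq:K} over dyadic annuli therefore gives
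\begin{equation}\label{eq:tail}
\int_{\{y:\ n(x,y)=n\}}\big(K(x,y)+K(y,x)\big)\,d\nu(y)\le C(\alpha\rho_n)^{-\theta p}.
\end{equation}

Define
\begin{align*}
\mathcal H(U)&=\sum_{(I,I')\in\mathcal W}|U(I)-U(I')|^p\int_I\int_{I'}K(x,y)\,d\nu(y)\,d\nu(x),\\
\mathcal V(U)&=\sum_{n\ge0}\rho_n^{-\theta p}\,\|U_{n+1}-U_n\|_{L^p(\nu)}^p,\\
\mathcal S(U)&=\sum_{n\ge0}\ \sum_{I\in\mathcal D_n}\ \sum_{I'\sim I}\nu(I)\,\rho_n^{-\theta p}\,|U(I)-U(I')|^p,
\end{align*}
where $I'\sim I$ means that the two vertices are joined by an edge. Each of these has the form $\sum_ec_e|\Delta_eU|^p$, where $\Delta_eU$ is the difference of $U$ across the edge $e$. By~\eqref{eq:tail}, the coefficients of $\mathcal H$ are at most $C$ times those of $\mathcal S$. The same holds for $\mathcal V$.

By~\eqref{eq:density}, the restriction to the vertices of a function $U\in N^{1,p}(\Om)$ satisfies $\mathcal S(U)\le C_\alpha\|U\|_{N^{1,p}}^p$. Hence $U_n$ converges in $L^p(\nu)$, and the limit depends continuously on $U\in N^{1,p}(\Om)$. This limit is $TU$ when $U$ is Lipschitz, and so by density it is $TU$ in general. Conversely, if $\mathcal S(U)<\infty$, then the extension of $U$ that is affine on each edge belongs to $N^{1,p}(\Om)$, by~\eqref{eq:density} and the Poincar\'e inequality.

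\begin{lem}\label{lem:discrete}
\begin{enumerate}
\item[{\rm(a)}] If $\mathcal S(U)<\infty$ and $u=\lim_nU_n$, then
\[
\big|\mathcal H(U)^{1/p}-\calE_K(u)^{1/p}\big|\le C\alpha^{-\theta}\,\mathcal V(U)^{1/p}.
\]
\item[{\rm(b)}] Let $u\in B^\theta_{p,p}(Z)$ and $\overline U(I)=\fint_Iu\,d\nu$. Then $\overline U_n\to u$ in $L^p(\nu)$, and
\[
\mathcal V(\overline U)\le C\,\calE_K(u),\qquad\mathcal S(\overline U)\le C_\alpha\,\calE_K(u).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The numbers $\mathcal H(U)^{1/p}$ and $\calE_K(u)^{1/p}$ are the norms in $L^p(K\,d\nu\,d\nu)$ of $U_{n(x,y)}(x)-U_{n(x,y)}(y)$ and of $u(x)-u(y)$. By the triangle inequality and~\eqref{eq:tail}, they differ by at most
\[
C\alpha^{-\theta}\Big(\sum_n\rho_n^{-\theta p}\|u-U_n\|_{L^p}^p\Big)^{1/p}.
\]
Furthermore,
\[
\rho_n^{-\theta}\|u-U_n\|_{L^p}\le\sum_{l\ge n}\alpha^{-\theta(l-n)}\,\rho_l^{-\theta}\|U_{l+1}-U_l\|_{L^p}.
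\]
Young's convolution inequality bounds the $\ell^p$ norm of this sequence by $(1-16^{-\theta})^{-1}\mathcal V(U)^{1/p}$. This proves~(a).

For~(b), conditional expectations are contractions in $L^p$, so Jensen's inequality gives
\[
\|\overline U_{n+1}-\overline U_n\|_{L^p}^p\le\|u-\overline U_n\|_{L^p}^p\le\sum_{I\in\mathcal D_n}\frac1{\nu(I)}\int_I\int_I|u(x)-u(y)|^p\,d\nu(y)\,d\nu(x).
\]
If $x,y\in I\in\mathcal D_n$, then $d(x,y)<4\rho_n$ and $\nu(B(x,d(x,y)))\le C\nu(I)$. Also, the sum of $\rho_n^{-\theta p}$ over all $n$ with $4\rho_n>d(x,y)$ is at most $Cd(x,y)^{-\theta p}$. By~\eqref{eq:K}, we obtain
\[
\mathcal V(\overline U)\le\sum_n\rho_n^{-\theta p}\|u-\overline U_n\|_{L^p}^p\le C\,\calE_K(u),
\]
and in particular $\overline U_n\to u$.

Finally, if $I\in\mathcal D_n$ and $I'\sim I$, then both cubes lie in a ball of radius $C_\alpha\rho_n$ and have measure comparable to that of the ball. Moreover,
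\[
|\overline U(I)-\overline U(I')|^p\le\fint_I\fint_{I'}|u(x)-u(y)|^p\,d\nu(y)\,d\nu(x).
\]
The same summation over $n$ gives the bound for $\mathcal S(\overline U)$.
\end{proof}

\subsection{Choice of the differential structure}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For $0<\delta<1$, let
\[
\mathcal Q(U)=\mathcal H(U)+\alpha^{-\theta p/2}\,\mathcal V(U)+\delta\,\mathcal S(U)=\sum_ec_e|\Delta_eU|^p.
\]
The coefficients $c_e$ are comparable to those of $\mathcal S$, with constants depending on $\alpha$ and $\delta$. Let $U'$ denote the derivative of $U$ with respect to arclength along an edge. Define the norm of the gradient by $|\nabla U|=\beta\,|U'|$, where $\beta>0$ is determined by
\[
\beta^p\,d\mu=c_e\,\ell_e^{p-1}\,ds\qquad\text{on }e.
\]
By~\eqref{eq:density}, $\beta$ is bounded and bounded away from zero, so this is a Cheeger differential structure. The least energy on $e$ of a function with given values at the endpoints is $c_e|\Delta_eU|^p$. Consequently,
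\[
\calE_T(u)=\min\{\mathcal Q(U):\ \mathcal S(U)<\infty,\ \lim_nU_n=u\}.
\]

For each competitor $U$, Lemma~\ref{lem:discrete}(a) gives
\[
\calE_K(u)^{1/p}\le\mathcal H(U)^{1/p}+C\alpha^{-\theta/2}\big(\alpha^{-\theta p/2}\mathcal V(U)\big)^{1/p}\le(1+C\alpha^{-\theta/2})\,\mathcal Q(U)^{1/p}.
\]
On the other hand, both parts of the lemma, applied to $\overline U$, give
\[
\calE_T(u)\le\mathcal Q(\overline U)\le\big(1+C\alpha^{-\theta/2}+C_\alpha\delta\big)\,\calE_K(u).
\]
Given $0<\eta<1$, we can therefore choose first $\alpha$ and then $\delta$ so that
\begin{equation}\label{eq:energy-close}
|\calE_T(u)-\calE_K(u)|\le\eta\,\calE_K(u)\qquad\text{for all }u\in B^\theta_{p,p}(Z).
\end{equation}

It remains to pass from the energies to the operators. By homogeneity we may assume that $\calE_K(u)=\calE_K(\pip)=1$. Let $\varsigma=\min\{p,2\}$ and $0<t\le1$. The convexity of $|\cdot|^p$, together with the equation for $\widehat u$, gives
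\[
\calE_T(u+t\pip)\ge\calE_T(u)+pt\,\calE_T(u,\pip).
\]
For real numbers $A$ and $B$, the remainder $|A+B|^p-|A|^p-p|A|^{p-2}AB$ is at most $C|B|^p$ if $p\le2$, and at most $C(|B|^p+|A|^{p-2}B^2)$ if $p>2$. By H\"older's inequality,
\[
\calE_K(u+t\pip)\le\calE_K(u)+pt\,\calE_K(u,\pip)+Ct^\varsigma.
\]
Combining the last two displays with~\eqref{eq:energy-close}, we obtain
\[
pt\,\big(\calE_T(u,\pip)-\calE_K(u,\pip)\big)\le C(\eta+t^\varsigma).
\]
Take $t=\eta^{1/\varsigma}$, and repeat the argument with $-\pip$ in place of $\pip$. This yields
\[
|\calE_T(u,\pip)-\calE_K(u,\pip)|\le C\eta^{1-1/\varsigma},
\]
which is at most $\eps$ when $\eta$ is small.
\end{proof}

\end{document}
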